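# Perelman's W-entropy as a Horizon Entropy and a Second Law for Gravitational Fields and Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using a 3+1 splitting and a flat fibration over spacetime, we define a covariant W-entropy for compact expanding hypersurfaces in general relativity, GR. It obeys an exact second law for an exponential-potential scalar field together with any matter satisfying the strong energy condition, and we determine its equilibria. For every smooth Ricci flow on a closed manifold over a compact time interval, we then construct future complete vacuum spacetimes with positive cosmological constant and $m$ flat extra dimensions. As $m\to\infty$, the relativistic entropy and its production converge to Perelman's W-functional and its derivative. In units of the de Sitter entropy, the Bekenstein–Hawking entropy of an apparent horizon converges to $e^{\mu}$, where $\mu=\inf W$. That of the cosmological event horizon converges to Perelman's reduced volume. All errors are $O(m^{-1/2})$, and the Ricci flow need not be symmetric or small.

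## 1 Introduction

G. Perelman [1] found two monotone quantities for the Ricci flow on a closed connected manifold $M$ of dimension $n\ge2$. In backward time $\tau$ the flow is
$$\partial_\tau h=2\,\mathrm{Ric}. \tag{1}$$
With $d\hat v=(4\pi\tau)^{-n/2}dv_h$, these quantities are the W-entropy and the reduced volume,
$$W(h,f,\tau)=\int_M\big[\tau(R+|\nabla f|^2)+f-n\big]e^{-f}d\hat v,\qquad \tilde V(\tau)=\int_M e^{-\ell}d\hat v. \tag{2}$$
Here $\ell$ is the reduced distance from a point $p$ at $\tau=0$. A function $f$ is *normalized* if $\int e^{-f}d\hat v=1$, and $\mu(h,\tau)$ is the infimum of $W$ over such functions. Perelman interpreted $\tau$ as a temperature. In §5.3 of [1] he pointed to black hole thermodynamics, without asserting a relation.

Ruchin, O. Vacaru and S. Vacaru [2] proposed a relativistic extension, in which Perelman's functionals are integrated over the leaves of a 3+1 splitting. Monotonicity is inherited there from the Ricci flow, so it holds in physical time when the leaves are additionally constrained to follow that flow. The authors note that their 4-d functionals are not of entropy type, and the connection with horizon entropy remains a proposal.

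Other Lorentzian analogues have been proposed for the Ricci flow of spacetime metrics [3] and for geodesic congruences [4]. Samuel and Roy Chowdhury [5] applied the flow to static asymptotically flat data. They concluded that, with this identification, Perelman's entropy is not the Bekenstein–Hawking entropy.

The closest positive results use large dimension. Perelman [1, §6] obtained his quantities heuristically from a high-dimensional Riemannian metric which is approximately Ricci flat. Bustamante and Reiris [6] derived $W$ from Colding's monotonic volume on that metric. The Ricci flow also arises formally from Einstein equations with strong friction [7] or in large dimension, including with a cosmological constant [8, §6.1].

The main goal of this paper is to construct an entropy which is monotone under the Einstein equations themselves, and to prove that Perelman's quantities are horizon entropies. The entropy $\mathcal W_m$ and its second law are given in Theorem 1. Theorem 2 associates exact, future complete vacuum spacetimes of dimension $n+m+1$ to any flow (1). Theorem 3 shows that in these spacetimes, as $m\to\infty$,
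$$\mathcal W_m\to W,\qquad \frac{\text{area of an apparent horizon}}{\text{area of the de Sitter horizon}}\to e^{\mu},\qquad \frac{\text{area of the event horizon}}{\text{area of the de Sitter horizon}}\to\tilde V. \tag{3}$$
Horizon entropy is proportional to area [9], so the last two ratios are ratios of entropies. To our knowledge these identifications are new.

Besides Perelman's large-dimension idea, we use several earlier ideas. The form of $\mathcal W_m$ is modelled on the Fischer–Moncrief reduced Hamiltonian [10], on monotone Minkowski quotients for inverse curvature flows [11], and on the area law for marginal surfaces [12]. Its variation rests on the weighted Raychaudhuri equation with negative synthetic dimension [13]. The passage from timelike geodesics to null geodesics of a product is a known device, recently used for volume and area theorems in [14].

The paper has the following plan. Section 2 describes the fibration and the geometry of hypersurfaces. Section 3 defines the entropy and proves the second law. In section 4 we generate solutions of the Einstein equations from Ricci flows. Section 5 computes their entropies and proves (3). Section 6 contains final remarks.

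## 2 Flat Fibrations and 3+1 Splitting in GR

We work with $n$ space dimensions; GR is the case $n=3$. For a parameter $m>1$ we put
$$N=n+m,\qquad c=\sqrt N,\qquad \varepsilon=1/N,\qquad \omega_k=2\pi^{k/2}/\Gamma(k/2).$$

### 2.1 Field equations and the energy condition

Let $(V,G)$ be a time oriented Lorentz manifold of dimension $n+1$, with a scalar field $\varphi$. For integer $m$ we consider on $V\times\mathbb R^m$ the metric
$$\mathbf g=e^{2\varphi}\big(G+|dy|^2\big). \tag{4}$$
With $\Omega=e^{-\varphi}$, the conformal transformation rule gives
$$\mathrm{Ric}(\mathbf g)-\mathbf g=E+S\,(G+|dy|^2),$$
$$E=\mathrm{Ric}_G+(N-1)\frac{\nabla^2\Omega}{\Omega},\qquad S=\frac{\Box\Omega}{\Omega}-\frac{N\,G(\nabla\Omega,\nabla\Omega)+1}{\Omega^2}. \tag{5}$$
The vacuum equation with positive cosmological constant is normalized as $\mathrm{Ric}(\mathbf g)=\mathbf g$. Its de Sitter solution has radius $c$ and horizon area
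$$A_{dS}=\omega_Nc^{N-1}.$$

The tensor $E$ is defined for every real $m>1$. Our energy condition is
$$E(v,v)\ge0\quad\text{for all timelike }v. \tag{6}$$
For integer $m$, this is the null energy condition for $\mathbf g$.

Condition (6) also has a purely 4-d meaning. For $n=3$ put
$$g=e^{(m+2)\varphi}G,\qquad \Phi=\sqrt{m(m+2)/2}\;\varphi,\qquad \varkappa=\sqrt{2m/(m+2)}.$$
A second conformal transformation gives $E=\mathrm{Ric}_g-d\Phi\otimes d\Phi+\varkappa^{-1}(\Box_g\Phi)g$. The Einstein equations with potential $U=U_0e^{-\varkappa\Phi}$ and additional matter $T$ are
$$\mathrm{Ric}_g-d\Phi\otimes d\Phi-Ug=T-\tfrac12(\mathrm{tr}\,T)g,\qquad \Box_g\Phi=-\varkappa U. \tag{7}$$
Hence $E=T-\frac12(\mathrm{tr}\,T)g$, and (6) is the strong energy condition for the additional matter only. GR without a scalar field is the case $\Phi=U_0=0$. Vacuum metrics (4) give solutions of (7) with $T=0$ and $U_0=(m+2)/2$.

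### 2.2 Formulas on spacelike hypersurfaces

Let $\Sigma\subset V$ be a closed connected spacelike hypersurface. Its future $G$-unit normal is $\nu$ and its second fundamental form is $K=\nabla\nu$. We define
$$b=\nu(\varphi),\qquad \chi=K+b\,G|_\Sigma,\qquad dA=e^{(N-1)\varphi}dv_\Sigma,$$
$$\theta=\mathrm{tr}K+(N-1)b=\mathrm{tr}\chi+(m-1)b.$$

Consider a family $\Sigma_\sigma$ with normal velocity $\alpha\nu$. The standard variation formulas are $\partial_\sigma dA=\alpha\theta\,dA$ and
$$\partial_\sigma\mathrm{tr}K=\Delta_\Sigma\alpha-\alpha\big(|K|^2+\mathrm{Ric}_G(\nu,\nu)\big),\qquad \partial_\sigma b=\langle\nabla\alpha,\nabla\varphi\rangle_\Sigma+\alpha\nabla^2\varphi(\nu,\nu).$$
Let $\Delta_\varphi$ be the Laplacian associated with the measure $dA$. We obtain
$$\partial_\sigma\theta=\Delta_\varphi\alpha-\alpha\big(|K|^2-(N-1)b^2+E(\nu,\nu)\big).$$
Moreover,
$$|K|^2-(N-1)b^2=|\chi|^2-2b\,\mathrm{tr}\chi-(m-1)b^2=|\chi|^2+\frac{(\mathrm{tr}\chi)^2-\theta^2}{m-1}.$$
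Therefore
$$\partial_\sigma\theta=\Delta_\varphi\alpha+\alpha\Big(\frac{\theta^2}{m-1}-Q\Big),\qquad Q=|\chi|^2+\frac{(\mathrm{tr}\chi)^2}{m-1}+E(\nu,\nu). \tag{8}$$

For integer $m$, the codimension two surface $\Sigma\times\{|y|=r\}$ has $\mathbf g$-area $\omega_mr^{m-1}A$, where $A=\int_\Sigma dA$. Its expansions along the null normals $\nu\pm\partial_r$ are
$$\theta_\pm=\theta\pm(m-1)/r. \tag{9}$$
We call it a (cosmological) *apparent horizon* if $\theta_-=0$ and $\theta_+>0$ everywhere.

## 3 Relativistic W-entropy and Its Evolution

### 3.1 Definition and entropy production

Suppose that $\theta>0$, and let $\langle\cdot\rangle$ denote the average with respect to $dA$. By (9), exactly one radius makes $\theta_-$ vanish on average. We use it to define
$$r=\frac{m-1}{\langle\theta\rangle},\qquad \mathcal W_m(\Sigma)=\log\frac{\omega_mr^{m-1}A}{A_{dS}}. \tag{10}$$
This number depends only on the Cauchy data on $\Sigma$. If $\theta$ is constant, $e^{\mathcal W_m}$ is the area of an apparent horizon divided by $A_{dS}$.

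Put $I=\int\theta\,dA$, so that $\mathcal W_m=m\log A-(m-1)\log I+\mathrm{const}$. By (8),
$$A'=\int\alpha\theta\,dA,\qquad I'=\int\alpha\Big(\frac m{m-1}\theta^2-Q\Big)dA.$$
For an arbitrary lapse this gives
$$\frac{d\mathcal W_m}{d\sigma}=r\langle\alpha Q\rangle-\frac m{\langle\theta\rangle}\big\langle\alpha\theta\,(\theta-\langle\theta\rangle)\big\rangle. \tag{11}$$
The last term vanishes if $\theta$ is constant on each leaf. It also vanishes along the *inverse expansion flow*
$$\alpha\theta=m-1. \tag{12}$$
Like Perelman's conjugate heat equation, this flow is parabolic toward the past.

### 3.2 Equilibrium configurations

Assume (6), and suppose that $\mathcal W_m$ is constant along (12). Then $Q=0$, so $\chi=0$ and $E(\nu,\nu)=0$. The vector $\nu$ is thus an interior minimum of $E(v,v)$ on the timelike cone, which forces $E(\nu,\cdot)=0$.

For $Y$ tangent to a leaf, the Codazzi equation with $K=-bG|_\Sigma$ gives
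$$0=E(\nu,Y)=(n-1)Y(b)-(N-1)Y(b)=-mY(b).$$
So $\theta=(m-1)b$ and $\alpha=1/b$ are constant on each leaf. Equation (8) becomes $\partial_\sigma\theta=\theta$, whence $\alpha=r_*e^{-\sigma}$ for a constant $r_*$. Also $\partial_\sigma\varphi=\alpha b=1$ and $\partial_\sigma(e^{2\varphi}G|_\Sigma)=2\alpha e^{2\varphi}\chi=0$. In flow coordinates, therefore,
$$e^{2\varphi}G=q-a^2d\sigma^2,\qquad e^\varphi=a\,e^\sigma/r_*, \tag{13}$$
where the metric $q$ and the function $a>0$ do not depend on $\sigma$.

Conversely, the leaves of (13) satisfy (12), and $r^{m-1}A=\int a^{m-1}dv_q$ is constant. We have proved:

**Theorem 1.** *Let $m>1$ be real and assume (6). Let $\Sigma_\sigma$ be closed connected spacelike hypersurfaces with $\theta>0$, moving to the future. Suppose that they satisfy (12), or that each has constant $\theta$. Then*
$$\frac{d\mathcal W_m}{d\sigma}=r\Big\langle\alpha\Big(|\chi|^2+\frac{(\mathrm{tr}\chi)^2}{m-1}+E(\nu,\nu)\Big)\Big\rangle\ \ge0. \tag{14}$$
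*Along (12), the entropy is constant on an interval if and only if the fields there have the form (13).*

For integer $m$, (13) says that $\mathbf g$ is a warped product of $(\Sigma,q)$ with $(m+1)$-dimensional de Sitter space. For example, the unit two-sphere with $a=\sqrt m$ gives a Nariai vacuum, with
$$e^{\mathcal W_m}=2\Big(\frac m{m+2}\Big)^{(m+1)/2}.$$
As $m\to1$ this tends to $2/3$, the ratio of the Nariai and de Sitter entropies in four dimensions. As $m\to\infty$ it tends to $2/e$, the value of $e^\mu$ for the shrinking two-sphere.

## 4 Generation of Vacuum Solutions from Ricci Flows

Let $h(\tau)$ be a smooth solution of (1) on $M$ for $0\le\tau\le\tau_0$. The quantities (2) are invariant under parabolic rescaling, so we take $\tau_0=1/2$. From now on $m$ is a large integer. The symbols $\nabla,\Delta,\mathrm{Ric},R$ refer to $h(\tau)$ unless they carry a label.

On $V=[-c,0)\times M$, with time coordinate $\eta$, we set
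$$\eta=-ce^{-t},\qquad \tau=\frac{\eta^2}{2N}=\frac{e^{-2t}}2,\qquad \varphi=t,\qquad \bar G=-d\eta^2+h(\tau).$$
We look for a vacuum metric (4) with $G=\bar G+u$.

Tensors are measured with $d\eta^2+h$, and the index $0$ refers to $\eta$. In this section $O(\varepsilon^k)$ denotes a bound that is uniform in $t\ge0$ and holds with any fixed number of spatial derivatives once $m$ is large. Constants $C$ do not depend on $m$.

### 4.1 Reduced Einstein equations

Let $\hat\nabla$ be the torsion free connection whose only nonzero coefficients are the Christoffel symbols of $h(\tau)$. Both $d\eta$ and $\partial_\eta$ are parallel for it. We introduce a gauge vector $Z$ of wave map (DeTurck) type:
$$\mathcal C^\lambda=G^{\mu\nu}(\Gamma-\hat\Gamma)^\lambda_{\mu\nu},\qquad X=\nabla^G\eta+\partial_\eta,\qquad Z=\mathcal C+\frac N\eta X.$$
We have $X^\flat=u(\partial_\eta,\cdot)$, $X(\eta)=G^{00}+1$ and $\Box_G\eta=-\mathcal C(\eta)$. Since $\Omega=-\eta/c$, formula (5) gives $S=-Z(\eta)/\eta$.

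The reduced equation is $2E=\mathcal L_ZG$. Explicitly, it reads
$$2\mathrm{Ric}_G-\mathcal L_{\mathcal C}G-\frac{N-1}\eta\partial_\eta G+\frac N{\eta^2}Bu-\frac1\eta\mathcal L_XG=0, \tag{15}$$
where $Bu=d\eta\otimes X^\flat+X^\flat\otimes d\eta$. The operator $B$ multiplies $u_{00},u_{0i},u_{ij}$ by $2,1,0$ respectively.

For a solution of (15), formula (5) becomes
$$\mathrm{Ric}(\mathbf g)-\mathbf g=\tfrac12e^{-2\varphi}\mathcal L_Z\mathbf g. \tag{16}$$
The contracted Bianchi identity then gives a homogeneous linear wave equation for $Z$. Suppose that $Z=0$ on the initial slice and that the Einstein constraints hold there. Contracting the trace reversal of (16) with the normal shows that the normal derivative of $Z$ also vanishes. Hence $Z\equiv0$ and $\mathbf g$ is vacuum.

We next evaluate (15) at $u=0$. Here $\partial_\eta h=2\varepsilon\eta\,\mathrm{Ric}$ and $\bar{\mathcal C}=\varepsilon\eta R\,\partial_\eta$.

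- The $00$ component is $O(\varepsilon)$.
- The $ij$ components are $2\mathrm{Ric}-2(1-\varepsilon)\mathrm{Ric}+O(\varepsilon)=O(\varepsilon)$.
- The $0i$ components vanish, because the Codazzi and Bianchi identities give $2\mathrm{Ric}(\bar G)_{0i}=-\varepsilon\eta\,\partial_iR=(\mathcal L_{\bar{\mathcal C}}\bar G)_{0i}$.

As usual, $2\mathrm{Ric}_G-\mathcal L_{\mathcal C}G$ is the sum of $-G^{\mu\nu}\hat\nabla_\mu\hat\nabla_\nu G$, a term linear in the curvature of $\hat\nabla$, and a term quadratic in $\hat\nabla G$. Put $D_\mu=e^{-t}\hat\nabla_\mu$, so that
$$D_0=\varepsilon^{1/2}\partial_t,\qquad D_i=e^{-t}\nabla_i.$$
We multiply (15) by $e^{-2t}=\eta^2/N$ and use $\hat\nabla\bar G=e^{-t}O(\varepsilon^{1/2})$. The result is
$$-G^{\mu\nu}D_\mu D_\nu u+\partial_tu+Bu=e^{-2t}(\varepsilon a_0+a_1u)+\varepsilon^{1/2}a_2Du+a_3(Du,Du). \tag{17}$$
The coefficients $a_i$ are smooth functions of $(x,e^{-t},\varepsilon^{1/2},u)$ on the compact set $M\times[0,1]^2\times\{|u|\le1/2\}$.

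### 4.2 Initial data

At $t=0$ we prescribe the spatial metric $h+|dy|^2$ and the second fundamental form
$$\mathbf K=c^{-1}\big[(1+\zeta)h-\mathrm{Ric}+\kappa|dy|^2\big],\qquad \kappa=1+\frac zm,\qquad z=\frac R2-(n-1)\zeta,$$
with an unknown function $\zeta$ on $M$. Then
$$c\,\mathrm{tr}\mathbf K=N+\zeta-R/2,\qquad c\,\mathrm{div}\mathbf K=d\zeta-dR/2,$$
so the momentum constraint holds identically.

The Hamiltonian constraint $R+(\mathrm{tr}\mathbf K)^2-|\mathbf K|^2=N-1$ becomes the algebraic equation
$$2N\zeta=|(1+\zeta)h-\mathrm{Ric}|^2-(\zeta-R/2)^2-n+2z+z^2/m.$$
For large $m$, the implicit function theorem gives a smooth solution $\zeta=O(\varepsilon)$. Thus $\kappa=1+\varepsilon R/2+O(\varepsilon^2)$.

These data are realized by
$$G=-\kappa^{-2}d\eta^2+h,\qquad \partial_\eta G_{ij}=\frac2{c\kappa}\big((1+\zeta-\kappa)h-\mathrm{Ric}\big)_{ij}.$$
Since $\partial_\eta h=-2\mathrm{Ric}/c$ at $t=0$, both $u$ and $\partial_\eta u_{ij}$ are $O(\varepsilon)$.

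It remains to choose $\partial_\eta u_{0\mu}$. If these derivatives are set to zero, then
$$\mathcal C=-(R/c)\partial_\eta+O(\varepsilon),\qquad NX/\eta=c(\kappa^2-1)\partial_\eta=(R/c)\partial_\eta+O(\varepsilon),$$
so $Z=O(\varepsilon)$. The vector $Z$ is affine in $\partial_\eta u_{0\mu}$, with uniformly invertible linear part
$$\tfrac12\kappa^4(\partial_\eta u_{00})\partial_\eta-\kappa^2h^{ij}(\partial_\eta u_{0j})\partial_i.$$
We can therefore arrange
$$Z=0,\qquad u=O(\varepsilon),\qquad Du=O(\varepsilon)\qquad\text{at }t=0. \tag{18}$$

### 4.3 Estimates uniform in time and dimension

Equation (17) is a quasilinear wave system. It has a smooth local solution, which continues while $u$ stays small and a sufficiently high Sobolev norm of $(u,\partial u)$ stays finite [15].

Fix an integer $s>n/2+2$. With sums over $w=\nabla^ju$, $0\le j\le s$, and with $L^2(M)$ norms, define
$$\mathsf U^2=\sum\|w\|^2,\qquad \mathsf K=\sum\|\partial_tw\|^2,\qquad \mathsf E_0=\sum\big(\|Dw\|^2+\|Bw\|^2\big).$$
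We work on an interval where $\mathsf U+\mathsf E_0^{1/2}\le\varepsilon^{3/4}$.

Divide (17) by $-G^{00}$ and apply $\nabla^j$. This gives
$$D_0^2w-2p^iD_iD_0w-p^{ik}D_iD_kw+\partial_tw+Bw=F_j, \tag{19}$$
where $p^i$ and $p^{ik}-h^{ik}$ have $H^s$ norm at most $C\mathsf U$. The right side satisfies
$$\|F_j\|\le Ce^{-2t}(\varepsilon+\mathsf U)+C\varepsilon^{1/2}\big(\mathsf E_0^{1/2}+\mathsf K^{1/2}\big).$$
Indeed, the right side of (17) and the term $(1+1/G^{00})(\partial_tu+Bu)$ are estimated by the algebra property of $H^s$. Commutators with the coefficients $p$ cost $C\mathsf U\|Du\|_{H^s}$. The remaining commutators carry a factor $p^i$ or $e^{-2t}$, since $\partial_th=e^{-2t}O(1)$.

We multiply (19) by $\partial_tw+Bw$ and integrate over $M$. The time dependence of the inner product and the measure contributes at most $Ce^{-2t}\mathsf E_0$. The other contributions are as follows.

1. The damping terms give $\|\partial_tw\|^2+\|Bw\|^2+\frac d{dt}\int\langle Bw,w\rangle$.

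2. The term $D_0^2w$ gives $\frac d{dt}\int\big(\frac12|D_0w|^2+\varepsilon^{1/2}\langle D_0w,Bw\rangle\big)$, with error at most $2\varepsilon\mathsf K$.

3. After integration by parts, $-p^{ik}D_iD_kw$ paired with $Bw$ is nonnegative up to an error $C\varepsilon^{3/4}\mathsf E_0$.

4. For its pairing with $\partial_tw$ we use $D_i\partial_tw=\partial_tD_iw+D_iw+e^{-3t}O(1)w$. This gives
$$\Big(\frac12\frac d{dt}+1\Big)\int p^{ik}\langle D_iw,D_kw\rangle.$$
Since $|\partial_tp^{ik}|\le C(e^{-2t}+\varepsilon^{1/4})$, the error is at most $C\varepsilon^{1/4}(\mathsf E_0+\mathsf K)+Ce^{-2t}(\mathsf E_0+\mathsf U^2)$.

5. After integration by parts, the mixed term is bounded by $C\varepsilon^{3/4}(\mathsf E_0+\mathsf K)$.

Accordingly we define
$$\mathsf E=\sum\int\Big(\tfrac12|D_0w|^2+\tfrac12p^{ik}\langle D_iw,D_kw\rangle+\langle Bw,w\rangle+\varepsilon^{1/2}\langle D_0w,Bw\rangle\Big).$$
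For small $\varepsilon$ we have $\frac14\mathsf E_0\le\mathsf E\le\frac32\mathsf E_0$. Using $\sum\|D_0w\|^2=\varepsilon\mathsf K$, we find
$$\mathsf E'+\mathsf K+\mathsf E_0\le C\varepsilon^{1/4}(\mathsf E_0+\mathsf K)+Ce^{-2t}\big(\mathsf E_0+\mathsf U^2+\varepsilon^2+(\varepsilon+\mathsf U)\mathsf K^{1/2}\big).$$
Absorbing the small terms gives
$$\mathsf E'+\tfrac12\mathsf K+\tfrac12\mathsf E\le Ce^{-2t}(\mathsf E+\mathsf U^2+\varepsilon^2).$$
We also have $(\mathsf U^2)'\le\frac12e^{t/2}\mathsf K+Ce^{-t/2}\mathsf U^2$. Hence $\mathsf Y=e^{t/2}\mathsf E+\mathsf U^2+\varepsilon^2$ satisfies $\mathsf Y'\le Ce^{-t/2}\mathsf Y$.

By (18), $\mathsf Y\le C\varepsilon^2$. For large $m$ this improves the assumed bound, so the solution exists for all $t\ge0$. Since $s$ is arbitrary,
$$u=O(\varepsilon),\qquad Du=O(\varepsilon),\qquad \partial_tu=O(\varepsilon^{1/2}). \tag{20}$$

These bounds persist after any fixed number of applications of $\varepsilon\partial_t$. This follows by induction: $(\varepsilon\partial_t)\partial_tu=D_0^2u$, and (17) expresses $D_0^2u$ through $u$, $\partial_tu$ and their spatial derivatives as a quantity of order $\varepsilon^{1/2}$.

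### 4.4 The lapse function and causal geodesics

The identity $Z(\eta)=0$ improves the estimate of the lapse. Since $\eta\hat\nabla u=-cDu$, it gives
$$N(G^{00}+1)=-\eta\,\mathcal C(\eta)=-2\tau R+O(\varepsilon^{1/2}).$$
Writing $G=-L^2d\eta^2+q_{ij}(dx^i+\beta^id\eta)(dx^j+\beta^jd\eta)$, we obtain
$$L^2=1-2\varepsilon\tau R+O(\varepsilon^{3/2}),\qquad q=h+O(\varepsilon),\qquad \beta=O(\varepsilon). \tag{21}$$
These bounds also persist under $\varepsilon\partial_t$. They show that the slices of constant $\eta$ are Cauchy hypersurfaces.

With $\eta$ as parameter, causal geodesics are governed by the Hamiltonian
$$H=L\sqrt{\mathfrak m^2+|\xi|_q^2}-\beta^i\xi_i,\qquad \xi\in T^*M.$$
For unit timelike geodesics of $G$ we have $\mathfrak m=1$. For geodesics of $\mathbf g$, the momentum $\xi_y$ is conserved. Then $\mathfrak m^2=|\xi_y|^2$ in the null case and $\mathfrak m^2=e^{2t}+|\xi_y|^2$ in the unit timelike case.

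The tensors $\nabla L,\nabla q,\nabla\beta$ are $O(\varepsilon)$, and $\partial_\eta h=O(\varepsilon^{1/2})$. Hamilton's equations therefore give
$$\Big|\frac{d|\xi|_h}{d\eta}\Big|\le C\varepsilon^{1/2}|\xi|_h+C\varepsilon\,\mathfrak m. \tag{22}$$
Along a fixed geodesic of $\mathbf g$, it follows that $|\xi|$ grows at most linearly in $t$. For the affine parameter $\lambda$, the derivative
$$dt/d\lambda=e^{-t}\sqrt{\mathfrak m^2+|\xi|_q^2}\,/(cL)$$
is then bounded, so the geodesic is future complete. We summarize this section.

**Theorem 2.** *For every smooth flow (1) on a closed manifold, $0\le\tau\le1/2$, and all large $m$, there is a solution $\mathbf g=e^{2t}(G+|dy|^2)$ of $\mathrm{Ric}(\mathbf g)=\mathbf g$ on $[-c,0)\times M\times\mathbb R^m$ satisfying (20) and (21). It is globally hyperbolic and future causally geodesically complete.*

## 5 Horizon Thermodynamics and Perelman's Functionals

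We now work in the spacetimes of Theorem 2, with $\tau$ in a compact subinterval of $(0,1/2)$.

### 5.1 The W-entropy of a hypersurface

Put $\tau=e^{-2\sigma}/2$ and $r_0=ce^{-\sigma}$, so that $\varepsilon r_0^2=2\tau$. To a function $f$ on $M$ we associate the hypersurface
$$\Sigma(\tau,f)=\{t=\sigma-\varepsilon f(x)\}=\{\Psi=0\},\qquad \Psi=\eta+r_0e^{\varepsilon f}.$$
Perelman's function $f$ thus describes a small displacement of the slice in time.

In sections 5.1–5.3, pointwise remainders are smooth functions of $(x,f,\nabla f,\nabla^2f)$. Their bounds hold on compact sets with any fixed number of derivatives in these variables. This is because $\partial_f$ acts on the metric coefficients as $-\varepsilon\partial_t$.

Let $\Lambda=|G(\nabla^G\Psi,\nabla^G\Psi)|^{1/2}$, so that $\nu=-\nabla^G\Psi/\Lambda$. From (21),
$$\Lambda=1+\varepsilon\tau(R-|\nabla f|^2)+O(\varepsilon^{3/2}),\qquad r_0b=1+\varepsilon\big(\tau R+\tau|\nabla f|^2-f\big)+O(\varepsilon^{3/2}). \tag{23}$$
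The slope of the graph and the components of $\Gamma-\hat\Gamma$ are $O(\varepsilon^{1/2})$, and $\Gamma^0_{ij}=\frac12\partial_\eta h_{ij}+O(\varepsilon)$. Hence
$$K=-\Lambda^{-1}\mathrm{Hess}_G\Psi|_{T\Sigma}=-\varepsilon r_0(\nabla^2f+\mathrm{Ric})+O(\varepsilon).$$
It follows that
$$r_0\chi=-2\tau\Big(\mathrm{Ric}+\nabla^2f-\frac h{2\tau}\Big)+O(\varepsilon^{1/2}), \tag{24}$$
$$r_0\theta=m-1-v+O(\varepsilon^{1/2}),\qquad v=\tau(2\Delta f-|\nabla f|^2+R)+f-n. \tag{25}$$

By (25), the radius in (10) satisfies $r^{m-1}=r_0^{m-1}e^{\langle v\rangle}(1+O(\varepsilon^{1/2}))$. The measure is $dA=e^{(N-1)\sigma}e^{-f}(1+O(\varepsilon))dv_h$. Stirling's formula gives
$$\frac{\omega_mr_0^{m-1}e^{(N-1)\sigma}}{A_{dS}}=\frac{\omega_me^{n\sigma}}{\omega_Nc^n}=(4\pi\tau)^{-n/2}\big(1+O(\varepsilon)\big). \tag{26}$$
Consequently,
$$\mathcal W_m(\Sigma(\tau,f))=\frac{\int ve^{-f}d\hat v}{\int e^{-f}d\hat v}+\log\int e^{-f}d\hat v+O(\varepsilon^{1/2}). \tag{27}$$
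For normalized $f$, integration by parts shows that this is $W(h,f,\tau)+O(\varepsilon^{1/2})$.

### 5.2 The conjugate heat equation and entropy production

If $f$ depends on $\sigma$, the lapse of the family $\Sigma(\tau,f)$ is $\alpha=r_0e^{\varepsilon f}(1-\varepsilon\partial_\sigma f)/\Lambda$. By (23), (25) and $\partial_\sigma=-2\tau\partial_\tau$, the flow (12) is equivalent to
$$\partial_\tau f=\Delta f-|\nabla f|^2+R-\frac n{2\tau}+\rho_\varepsilon(\tau,x,f,\nabla f,\nabla^2f),\qquad \rho_\varepsilon=O(\varepsilon^{1/2}). \tag{28}$$
Without $\rho_\varepsilon$, this is Perelman's conjugate heat equation.

Let $f^0$ be a smooth normalized solution of the latter on $[\tau_1,\tau_2]$. For large $m$, equation (28) is strictly parabolic near $f^0$. It therefore has a local solution with the same value at $\tau_1$.

Put $\psi=f-f^0$ and fix $s>n/2+3$. While $\|\psi\|_{H^s}\le1$, the Moser estimates give $\|\rho_\varepsilon\|_{H^{s-1}}\le C\varepsilon^{1/2}(1+\|\psi\|_{H^{s+1}})$. The parabolic energy estimate then reads
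$$\frac d{d\tau}\|\psi\|_{H^s}^2+\|\psi\|_{H^{s+1}}^2\le C\|\psi\|_{H^s}^2+C\varepsilon.$$
So the solution exists on all of $[\tau_1,\tau_2]$, and $\psi=O(\varepsilon^{1/2})$.

Along it, $\alpha$ and $r$ both equal $r_0(1+O(\varepsilon))$, and $E=0$. Substituting (24) into (14) gives
$$\frac{d\mathcal W_m}{d\tau}=-2\tau\int_M\Big|\mathrm{Ric}+\nabla^2f^0-\frac h{2\tau}\Big|^2e^{-f^0}d\hat v+O(\varepsilon^{1/2}). \tag{29}$$

### 5.3 Apparent horizons and the $\mu$-entropy

Fix $\tau$. We need a hypersurface on which $\theta$ is exactly constant. Minimizers of $W$ may be degenerate, so we use a variational argument.

#### 5.3.1 The area functional

Let $J(x,f)=\sqrt{|\det G|/\det h(\tau)}$, with $G$ evaluated at $t=\sigma-\varepsilon f$. By (20) and $\partial_th=-4\tau\,\mathrm{Ric}$,
$$J=1+O(\varepsilon),\qquad \partial_fJ=2\varepsilon\tau R+O(\varepsilon^{3/2}).$$
We have $A=e^{(N-1)\sigma}\int\mathsf a\,dv_h$, where $\mathsf a=e^{-(1-\varepsilon)f}J\Lambda$. Define $\mathsf b(x,f)$ by
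$$\partial_f\mathsf b=-e^{-(1-2\varepsilon)f}J,\qquad \mathsf b(x,0)=J(x,0)+2\varepsilon(1+\tau R).$$
The variation of $\int\mathsf b\,dv_h$ is a constant multiple of $\int\alpha\,dA$, while that of $A$ is $\int\alpha\theta\,dA$. Hence critical points of $\int\mathsf a$ with $\int\mathsf b$ fixed have constant $\theta$.

Direct differentiation gives
$$\partial_f\big(e^{-(1-\varepsilon)f}J-\mathsf b\big)=\varepsilon e^{-f}(1+f+2\tau R)+O(\varepsilon^{3/2}).$$
Integrating in $f$ and using (23), we obtain
$$\varepsilon^{-1}(\mathsf b-\mathsf a)=e^{-f}\big[\tau(R+|\nabla f|^2)+f+2\big]+O(\varepsilon^{1/2}).$$
We take $w=\sqrt{\mathsf b}=e^{-f/2}+O(\varepsilon)$ as the new unknown and impose $\int w^2d\hat v=1$. The functional $\int[\varepsilon^{-1}(\mathsf b-\mathsf a)-(n+2)\mathsf b]\,d\hat v$ becomes
$$I_\varepsilon(w)=I_0(w)+\int P_\varepsilon(x,w,\nabla w)\,d\hat v,$$
$$I_0(w)=\int\big(4\tau|\nabla w|^2+\tau Rw^2-w^2\log w^2-nw^2\big)d\hat v.$$
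Here $P_\varepsilon=O(\varepsilon^{1/2})$ on compact subsets of $\{w>0\}$, and $I_0(e^{-f/2})=W(h,f,\tau)$.

#### 5.3.2 Existence of a critical point

The constrained minimum $\mu$ of $I_0$ is attained, and the minimizers are smooth and nowhere zero [16]. They form a compact set in $C^1$, by the estimates below with $P_\varepsilon=0$.

We multiply $P_\varepsilon$ by a fixed compactly supported cutoff which equals one near the 1-jets of all positive minimizers. We then extend it evenly under $(w,\nabla w)\mapsto(-w,-\nabla w)$. For large $m$, the modified integrand is uniformly convex in $\nabla w$. The logarithmic Sobolev inequality gives coercivity. There is therefore a constrained minimizer $w_m$, bounded in $H^1$, with
$$I_0(w_m)=\mu+O(\varepsilon^{1/2}). \tag{30}$$

We show that the cutoff is inactive. Testing the Euler–Lagrange equation with $w_m$ bounds the Lagrange multiplier. The equation then has the form
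$$\Delta w_m=F+\mathrm{div}\,F',\qquad |F'|\le C,\qquad |F|\le C_\delta(1+|w_m|^{1+\delta})$$
for every $\delta>0$. The subcritical bootstrap bounds $w_m$ in $L^\infty$, and difference quotients give $w_m\in H^2$.

In nondivergence form, the equation says that $a^{ij}\nabla_i\nabla_jw_m$ is uniformly bounded, with $\|a^{ij}-h^{ij}\|_\infty\le C\varepsilon^{1/2}$. By perturbation from $1-\Delta$, the operator $1-a^{ij}\nabla_i\nabla_j$ is uniformly invertible from $W^{2,k}$ to $L^k$, both for $k=2$ and for a fixed $k>n$. Thus $w_m$ is bounded in $C^{1,\gamma}$ for some $\gamma>0$.

By (30), every $C^1$ limit of the $w_m$ minimizes $I_0$. After a change of sign, the cutoff therefore equals one near the 1-jet of $w_m$ for all large $m$. Schauder estimates give uniform bounds on higher derivatives.

The corresponding hypersurface $\Sigma(\tau,f_m)$ has constant $\theta$, which is positive by (25). By (9) it defines an apparent horizon. Formulas (27) and (30) give $\mathcal W_m=\mu+O(\varepsilon^{1/2})$ for it.

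### 5.4 The event horizon and the reduced volume

Consider the observer $\mathcal O=\{x=p,\ y=0\}$ and its event horizon $\mathcal H=\partial I^-(\mathcal O)$. Let $d_G$ be the Lorentzian distance of $G$. Since $\mathbf g$ is conformal to $G+|dy|^2$,
$$I^-(\mathcal O)=\{|y|<\mathsf s(\eta,x)\},\qquad \mathsf s(\eta,x)=\lim_{\eta'\uparrow0}d_G\big((\eta,x),(\eta',p)\big).$$

#### 5.4.1 The radius of the horizon

We use the parameter $\varrho=-\eta/c=\sqrt{2\tau}$, and denote its value on the chosen slice by $\varrho_1$. In this parameter, Perelman's definition of the reduced distance reads
$$\ell=\frac1{2\varrho_1}\inf\int_0^{\varrho_1}\big(\varrho^2R+|\dot x|_h^2\big)d\varrho,$$
where the infimum is over paths from $p$ to $x$. Minimizing paths exist and have uniformly bounded speed $|\dot x|$ [1, §7].

Let $\varrho'=-\eta'/c\le\varepsilon^{3/2}$, and let $\mathcal S$ be the same integral over $[\varrho',\varrho_1]$. Its infimum is $2\varrho_1\ell+O(\varrho')$. One inequality follows by extending paths as constants, and the other by reparametrizing a minimizer.

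By (21), a curve $\gamma(\varrho)=(-c\varrho,x(\varrho))$ satisfies
$$-G(\dot\gamma,\dot\gamma)=c^2\Big[1-\varepsilon\big(\varrho^2R+|\dot x|^2\big)+O(\varepsilon^{3/2})\big(1+|\dot x|^2\big)\Big].$$
Since $\sqrt{1-a}\le1-a/2$, every causal curve between the two points has
$$\mathrm{length}(\gamma)\le c\Big[\varrho_1-\frac\varepsilon2\big(1-C\varepsilon^{1/2}\big)\mathcal S+C\varepsilon^{3/2}\Big]. \tag{31}$$
The reparametrized minimizer has bounded speed, so it is timelike and attains this bound up to $c\,O(\varepsilon^{3/2})$. Therefore $d_G=r_0(1-\varepsilon\ell+O(\varepsilon^{3/2}))$ uniformly in $\varrho'$, and
$$\mathsf s=r_0\big(1-\varepsilon\ell+O(\varepsilon^{3/2})\big). \tag{32}$$
In this subsection the remainders are estimated in the supremum norm only.

#### 5.4.2 The area of the horizon

The horizon need not be smooth, so we also need a Lipschitz bound. By global hyperbolicity, $d_G$ is realized by a timelike geodesic. By (31), this geodesic has $\mathcal S\le C$. It therefore has $|\dot x|\le C$ at some point, and there its spatial momentum satisfies $|\xi|\le C\varepsilon^{1/2}$.

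The $\eta$-interval has length at most $\varepsilon^{-1/2}$. Thus (22) and Gronwall's inequality give $|\xi|\le C\varepsilon^{1/2}$ along the whole geodesic.

Take a point of the geodesic close to its initial point. The distance to that point, plus the remaining length, is a smooth lower support function for $d_G(\cdot,(\eta',p))$. Its spatial differential is $\pm\xi$, and its time derivative is bounded. A continuous function with such support functions at every point is Lipschitz with the same bounds. Letting $\eta'\to0$, we find that $\mathsf s$ is locally Lipschitz, with $|\nabla\mathsf s|\le C\varepsilon^{1/2}$ on the slice.

The section $\mathcal H_\tau$ of the horizon is therefore the graph $|y|=\mathsf s(x)$. Its area is
$$\mathrm{Area}(\mathcal H_\tau)=\omega_me^{(N-1)\sigma}\int_M\mathsf s^{m-1}\sqrt{1+|\nabla\mathsf s|_q^2}\;dv_q.$$
By (32), $\mathsf s^{m-1}=r_0^{m-1}e^{-\ell}(1+O(\varepsilon^{1/2}))$. Together with (26), this gives $\mathrm{Area}(\mathcal H_\tau)/A_{dS}=\tilde V(\tau)+O(\varepsilon^{1/2})$.

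### 5.5 The correspondence

Collecting sections 5.1–5.4, we obtain the main result.

**Theorem 3.** *Let $h(\tau)$, $0\le\tau\le1/2$, be any smooth flow (1) on a closed connected manifold. In the vacuum spacetimes of Theorem 2, the following hold for $0<\tau<1/2$ as $m\to\infty$.*

*(a) For normalized $f$, uniformly on bounded subsets of $C^2(M)$,*
$$\mathcal W_m(\Sigma(\tau,f))=W(h(\tau),f,\tau)+O(m^{-1/2}).$$

*(b) For every smooth normalized solution $f^0$ of the conjugate heat equation on $[\tau_1,\tau_2]\subset(0,1/2)$, there are exact inverse expansion flows $\Sigma(\tau,f_m)$ with $f_m=f^0+O(m^{-1/2})$. Their entropy production is given by (29).*

*(c) There are smooth apparent horizons $\mathcal A_\tau$, lying within $O(1/m)$ of the slice $\tau$ in the time $t$, such that*
$$\frac{\mathrm{Area}(\mathcal A_\tau)}{A_{dS}}=e^{\mu(h(\tau),\tau)}+O(m^{-1/2}).$$

*(d) For every $p\in M$, the event horizon of the observer at $p$ satisfies*
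$$\frac{\mathrm{Area}(\mathcal H_\tau)}{A_{dS}}=\tilde V(\tau)+O(m^{-1/2}).$$

By (a), the value in (c) is asymptotically the least area among apparent horizons over hypersurfaces $\Sigma(\tau,f)$ with $f$ normalized and bounded in $C^2$.

## 6 Final Remarks and Conclusions

The entropy (10) provides the Lyapunov property sought in [2]. Its monotonicity follows from the Einstein equations and an energy condition, with a choice of slicing and no Ricci flow constraint on the leaves. Theorem 3 shows that it extends Perelman's functional, including the normalization constants.

Both of Perelman's monotonicity theorems now appear as limits of laws of GR. By (29), his entropy formula is the limit of the second law (14). For the reduced volume we use Hawking's area theorem in the form proved in [17]: sections of a future horizon have nondecreasing area if its generators are future complete and the null energy condition holds. Theorem 2 supplies these hypotheses for $\mathcal H$. Since $\tau$ decreases toward the future, Theorem 3(d) turns the area theorem into the statement that $\tilde V$ is nonincreasing in $\tau$.

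This does not contradict [5]. There the Ricci flow deforms static asymptotically flat data in an auxiliary parameter. Here its parameter is a function of physical time, and the horizons are cosmological.

Theorem 1 is exact for each $m$, although it does not assert that the flow (12) exists for all time in an arbitrary spacetime. The identifications (3) are asymptotic. For $n=3$ they concern the 4-d equations (7) as $\varkappa^2\uparrow2$, the threshold of accelerated expansion, with the horizons taken in the fibred spacetime (4). They identify Perelman's quantities with classical horizon entropies, and leave open the question of the underlying microstates.
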